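\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,paralist,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Roman{intro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{2-LC triangulated $d$-manifolds are $d^{\Theta(N)}$ many}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benedetti and Pavelka bounded the number of $2$-LC triangulated $d$-manifolds with $N$ facets, boundary allowed, by $2^{\frac{d^3}{2}N}$. We lower this to $(204\,d^7)^N$. The exponent thus drops from order $d^3N$ to order $N\log d$, and this order is optimal. The new bound is stronger, for large $d$, even than the bound $2^{d^2N}$ of Benedetti--Ziegler for the subclass of LC manifolds; for that subclass we obtain $(5d^3)^N$.

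For $3\le t<d$, we show that closed $t$-LC PL $d$-manifolds are at most $N^{o(N)}$ if and only if PL $t$-spheres are. With no assumption on $t$, we bound the number of closed triangulated $d$-manifolds by $C_d^N N^{12N/(d+1)}$.
\end{abstract}

\section{Introduction}
In the dynamical triangulations model of quantum gravity, the integral over metrics is replaced by a weighted sum over triangulations \cite{ADJ}. The weight of a triangulation is exponential in its number $N$ of facets. Hence the sum can converge only on classes of exponential size, and the growth constant of the class governs the couplings for which it does. Whether triangulated $d$-spheres form such a class is a well-known question \cite{DJ,Gromov}, still open for $d=3$ \cite{DP}. All triangulations are counted up to combinatorial isomorphism.

Durhuus and Jonsson \cite{DJ} found a large class of exponential size in dimension three, the locally constructible (LC) triangulations. Benedetti and Ziegler \cite{BZ} bounded the number of LC $d$-manifolds by $2^{d^2N}$, and showed that shellable and constructible manifolds are LC. Developing an idea of Mogami (see \cite{B}), Benedetti and Pavelka \cite{BP} introduced the larger classes of \emph{$t$-LC} manifolds. These arise from a tree of $d$-simplices by repeatedly gluing two boundary $(d-1)$-faces that already share a face of dimension $d-t-1$; the case $t=1$ is LC. The main theorem of \cite{BP} says that for $N$ large there are fewer than $2^{\frac{d^3}{2}N}$ $2$-LC $d$-manifolds, with or without boundary. To our knowledge this has remained the best bound; see \cite{NP} for an application.

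Here we show that the growth constant is polynomial in the dimension.

\begin{intro}[Theorem \ref{thm:main}]\label{I}
For all $d\ge3$ and $N\ge1$, there are at most $(204\,d^7)^N$ $2$-LC triangulated $d$-manifolds with $N$ facets. For fixed $d$ and $N$ large, there are more than $(e(d-1))^N$.
\end{intro}

So the number is $2^{\Theta(N\log d)}$ for $N$ large, with absolute implied constants. We have $204\,d^7<2^{d^3/2}$ for all $d\ge4$. For $d=3$ our proof gives the constant $10800<2^{27/2}$. The lower bound is the known count of trees of simplices \cite{BZ}; the upper bound is new. For LC manifolds, and so for boundaries of simplicial $(d+1)$-polytopes, we get $(5d^3)^N$ (Proposition \ref{prop:LC}). For cell complexes with planar links we get $2^{O(Nd\log d)}$, which is optimal up to the logarithm (Theorem \ref{thm:cell} and Example \ref{ex:pillow}).

The proof has two ingredients. First, a construction may involve about $dN/2$ gluings, but fewer than $N$ of them identify new vertices, and in a simplicial complex the others are forced. Second, the remaining gluings can be described with $O(\log d)$ bits each, on average. Here we use the planarity of the links of $(d-3)$-faces, an idea due to Mogami and Benedetti--Pavelka. The difficulty is that these links are not given in advance: they are assembled piece by piece, in an order that depends on the gluings we are trying to describe. Lemma \ref{lem:game} is a Catalan-type bound that holds in this adaptive setting.

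Benedetti and Pavelka conjecture that $3$-LC $d$-manifolds are more than exponentially many, and observe that this would follow if $3$-spheres were. We do not settle the conjecture. However, we prove a converse to their observation at the factorial scale, and an unconditional upper bound.

\begin{intro}[Theorems \ref{thm:transfer} and \ref{thm:all}]\label{II}
Fix $3\le t<d$. The number of closed $t$-LC PL $d$-manifolds with $N$ facets is at most $N^{o(N)}$ if and only if the same holds for PL $t$-spheres. If PL $t$-spheres are exponentially many, that number is at most $2^{O(N)}(\log N)^{2N}$. Unconditionally, there are at most $2^{O(N)}N^{12N/(d+1)}$ closed connected triangulated $d$-manifolds with $N$ facets.
\end{intro}

Chapuy and Perarnau \cite{CP} conjecture that for coloured triangulations, which need not be simplicial complexes, the coefficient of $N\log N$ in the exponent tends to zero as $d\to\infty$. The last claim of Theorem \ref{II} is the analogous statement for simplicial complexes.

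\section{Essential versus forced gluings}
Throughout, $d\ge3$ and $1\le t<d$. We call $d$-faces \emph{facets} and $(d-1)$-faces \emph{ridges}. Following \cite{BP,BZ}, a \emph{pseudomanifold} is a finite pure regular CW-complex whose cells are simplices, with each ridge in at most two facets. It need not be a simplicial complex, but each facet has $d+1$ distinct vertices. A \emph{triangulated manifold} is a simplicial complex homeomorphic to a compact manifold, possibly with boundary.

A \emph{tree of $d$-simplices} is a triangulated $d$-ball whose dual graph is a tree. If it has $N$ facets, it has $N+d$ vertices and
\[ B:=(d-1)N+2 \]
boundary ridges, and its links are again trees of simplices. Let $\tau_d(N)$ be the number of such trees.

\begin{lemma}[{\cite[Section 4]{BZ}}]\label{lem:trees}
Set $\gamma_d=d^d/(d-1)^{d-1}$, so that $e(d-1)<\gamma_d<ed$. Then $\tau_d(N)\le\gamma_d^N$ for all $N$, and $\tau_d(N)^{1/N}\to\gamma_d$.
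\end{lemma}

\begin{proof}
Trees rooted at an ordered boundary ridge correspond bijectively to $d$-ary trees with $N$ nodes, of which there are $\frac1{(d-1)N+1}\binom{dN}{N}$. Each tree has at least one and at most $d!\,B$ rootings.
\end{proof}

A \emph{gluing} on a tree $T$ is a pair of boundary ridges of $T$ together with a bijection between their vertices. For a set $E$ of gluings, $T/E$ denotes the quotient complex. Its faces are equivalence classes of faces of $T$; two classes with the same vertices are not automatically identified.

\begin{definition}[$t$-LC, \cite{BP}]
A pseudomanifold $P$ is \emph{$t$-LC} if $P=T/\Gamma$, where $T$ is a tree of $d$-simplices and $\Gamma=\{g_1,\dots,g_n\}$ is a sequence of gluings $g_i\colon R_i\to R_i'$ such that
\begin{compactitem}
\item no ridge of $T$ occurs twice, and
\item for each $i$ there are $(d-t-1)$-faces $\sigma_i\subset R_i$ and $\sigma_i'\subset R_i'$ that coincide in $K_{i-1}:=T/\{g_1,\dots,g_{i-1}\}$.
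\end{compactitem}
\end{definition}

For each $P$ we fix such data, with $T$ taken from a fixed list of representatives with ordered vertices. We call $(\sigma_i,\sigma_i')$ the \emph{hinge} of $g_i$. Since the vertices of a facet stay distinct, $g_i$ sends each vertex of $R_i$ to the only vertex of $R_i'$ with the same image in $P$. In particular, $g_i$ maps $\sigma_i$ to $\sigma_i'$, and this part of $g_i$ can be read off from any $T/E$, $E\subseteq\Gamma$, in which the two faces coincide.

\begin{definition}
The gluing $g_i$ is \emph{essential} if $K_i$ has fewer vertices than $K_{i-1}$. If two distinct boundary ridges of $T$ have the same vertices in $T/E$, the gluing that matches their equal vertices is \emph{forced by $E$}.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $P=T/\Gamma$ be $t$-LC with $N$ facets, and let $E\subseteq\Gamma$.
\begin{compactenum}[\rm (i)]
\item At most $N-1$ gluings are essential.
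\item If $P$ is a simplicial complex, every gluing forced by $E$ belongs to $\Gamma$.
\item If $g_i$ is the first gluing not in $E$, then $\sigma_i$ and $\sigma_i'$ coincide in $T/E$. If moreover $g_i$ is not essential, it is forced by $E$.
\end{compactenum}
\end{lemma}

\begin{proof}
(i): $T$ has $N+d$ vertices, and $P$ has at least $d+1$.

(ii): The two ridges have the same vertices in $P$, so they are the same face of $P$. As no ridge occurs twice in $\Gamma$, they are paired by a gluing of $\Gamma$. This gluing matches equal vertices.

(iii): $T/E$ is a quotient of $K_{i-1}$. If $g_i$ is not essential, each vertex $v$ of $R_i$ already equals $g_i(v)$ in $K_{i-1}$.
\end{proof}

Thus we never need to record the order of the gluings. To exploit this, we use the following \emph{reconstruction scheme} for simplicial complexes. A \emph{corner} is a pair $(F,\sigma)$, where $F$ is a facet of $T$ and $\sigma$ is a $(d-t-1)$-face of $F$. There are
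\[ L:=\binom{d+1}{t+1}N \]
corners. Each interior ridge of $T$, and each gluing, gives one \emph{joint} for each of its $(d-t-1)$-faces, namely the pair of corners on its two sides. The joint of $g_i$ at its hinge consists of the two \emph{hinge corners} of $g_i$. They are distinct, because two ridges of one facet cannot be glued.

We keep a partition of the corners into \emph{clusters}, initially singletons. To \emph{process} a joint means to merge the clusters of its two corners, if they differ. Start with $E=\emptyset$ and process the joints of the interior ridges of $T$. Then, as long as some gluing outside $E$ is forced by $E$ or otherwise known to lie in $\Gamma$, add it to $E$ and process its joints. All ties are broken by a fixed rule. There are fewer than $L$ merges in total. Whenever all joints of $T$ and of $E$ have been processed, the clusters correspond to the $(d-t-1)$-faces of $T/E$. By Lemma \ref{lem:basic},
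\begin{equation}\label{eq:success}
\parbox{0.85\textwidth}{the scheme ends with $E=\Gamma$, provided that each essential gluing outside $E$ is known once its hinge corners lie in one cluster.}
\end{equation}

\begin{proposition}\label{prop:LC}
At most $(5d^3)^N$ simplicial complexes with $N$ facets are LC $d$-pseudomanifolds.
\end{proposition}

\begin{proof}
For $t=1$, each corner $(F,\sigma)$ is incident to two ridges $R$ with $\sigma\subset R\subset F$. A cluster of $n$ corners is built by $n-1$ merges, so exactly two of its corner--ridge incidences have not been used in a merge. After each merge, record with one bit whether it has united the hinge corners of an essential gluing outside $E$. If so, the two unused incidences give the ridges of that gluing. Its bijection is known on the hinge, hence also on the one remaining vertex.

By \eqref{eq:success}, $P$ is determined by $T$ and a binary word of length $L$ with fewer than $N$ ones. There are at most $(eL/N)^N$ such words, and $ed\cdot e\binom{d+1}{2}<5d^3$.
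\end{proof}

\section{A polynomial growth constant for 2-LC manifolds}
In this section $t=2$. A cluster can now have arbitrarily many unglued ridges, so one bit per merge is no longer enough.

\subsection{Excluding crossings}
The link in $T$ of a $(d-3)$-face $\sigma$ is a triangulated polygon $D_\sigma$. Its sides correspond to the boundary ridges of $T$ that contain $\sigma$. A gluing $g\colon R\to R'$ induces $\binom d2$ \emph{side gluings}: for each $(d-3)$-face $\sigma\subset R$, it attaches the side $R$ of $D_\sigma$ to the side $R'$ of $D_{g(\sigma)}$. Each side occurs in at most one side gluing of $\Gamma$. Performing all of them yields a compact surface, whose components are the links of the $(d-3)$-faces of $P$. If $P$ is not a simplicial complex, we take this as the definition of those links.

\begin{definition}
$P$ \emph{has planar links} if each of these components embeds in $S^2$.
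\end{definition}

Triangulated manifolds have planar links. Indeed, by local homology, the link of a $(d-3)$-face has the homology of $S^2$ or of a point. Being a compact surface, it is a sphere or a disk.

\begin{lemma}\label{lem:planar}
Suppose that $P$ has planar links. Let $D$ be a disk assembled from some of the polygons by a tree of side gluings of $\Gamma$. Consider the side gluings of $\Gamma$ that have both sides on $\partial D$.
\begin{compactenum}[\rm (i)]
\item The sides of two such gluings never alternate along $\partial D$.
\item Each such gluing is determined by $D$ and by its two sides.
\end{compactenum}
\end{lemma}

\begin{proof}
The interior of $D$ embeds in a link. An arc across $D$ between the midpoints of two paired sides becomes a simple closed curve in that link. Two alternating pairs would give two closed curves that cross exactly once, which is impossible in $S^2$. Of the two ways to identify two given sides, one makes the curve one-sided, which is also impossible in $S^2$.
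\end{proof}

\subsection{Bounding the matchings}
Consider the following game. We are given finitely many disjoint disks, with a total of $2k$ marked boundary points. The marks are paired by a hidden perfect matching $\mu$. At every moment, all pairs of $\mu$ whose two marks lie on the same disk are \emph{revealed}. A \emph{merge} glues two distinct disks into one, along boundary arcs that contain no marks. A \emph{strategy} is a deterministic rule that, from what has been revealed so far, either chooses the next merge or stops.

We say that $\mu$ is \emph{good} for a strategy if, in the resulting run, two pairs on the same disk never alternate, and all pairs are eventually revealed. If the merges did not depend on $\mu$, Catalan numbers would bound the number of good matchings. We need a bound for all strategies, and begin with an estimate.

\begin{lemma}\label{lem:sum}
For every integer $m\ge4$,
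\[ \sum_{\substack{p+q=m\\ p,q\ge2}}\big(\min(p,q)-1\big)\Big(\frac1p+\frac1q\Big)^3\le3 .\]
\end{lemma}

\begin{proof}
For $m=4$ the sum is $1$. Let $m\ge5$ and $h=\lceil m/2\rceil\ge3$. By symmetry, it suffices to bound the terms with $p\le q$ by a total of $3/2$. For these terms $2\le p\le h\le q\le 2h-2$. If $x\ge y$, then $(x+y)^3\le 2x^3+6xy^2$, the difference being $(x-y)^3$. Hence
\[ (p-1)\Big(\frac1p+\frac1q\Big)^3\le\frac{2(p-1)}{p^3}+\frac{6(p-1)}{p\,q^2}\le\frac2{p(p+1)}+\frac6{q(q+1)} .\]
Both parts telescope. The total is at most
\[ 1-\frac2{h+1}+\frac6h-\frac6{2h-1}\ \le\ 1+\frac{h+3}{h(h+1)}\ \le\ \frac32 .\qedhere\]
\end{proof}

\begin{lemma}\label{lem:game}
For every strategy, at most $162^k$ matchings are good.
\end{lemma}

\begin{proof}
We may assume that each initial disk has at most one mark. Otherwise, cut off a small half-disk around each mark, and let the strategy begin by gluing these back. Good matchings remain good.

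Let $\mu$ be good. Draw each revealed pair as a chord of its disk. Since pairs do not alternate, the chords can be drawn disjoint. They cut the disks into \emph{regions}. Call a mark \emph{free} if its chord has not been drawn yet.

\emph{The order of the chords.} A merge fuses one region of the first disk with one region of the second. List the free marks of the fused region cyclically as
\begin{equation}\label{eq:list}
a_1,\dots,a_u,\ b_v,\dots,b_1,
\end{equation}
where the $a$'s come from the first disk and the $b$'s from the second. Every newly revealed pair has a mark on each disk and crosses no old chord, so it has the form $a_xb_y$. We draw the new chords one at a time, by increasing $x$. Once $a_xb_y$ is drawn, the remaining new chords lie in the region with free marks $a_{x+1},\dots,a_u,b_v,\dots,b_{y+1}$. This list is again of the form \eqref{eq:list}.

Only merges of two disks that both carry marks can reveal pairs, and there are at most $2k$ such merges. Let $c_j$ be the number of pairs revealed by the $j$-th of them, and pad $c=(c_j)$ with zeros to length $2k+1$. Since $\sum c_j=k$, there are at most $\binom{3k}{k}\le(27/4)^k$ possible sequences. As $\frac{27}4\cdot24=162$, it suffices to show that each $c$ arises from at most $24^k$ good matchings.

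\emph{A potential.} Write $f(X)$ for the number of free marks of a disk or region $X$. Set
\[ w(n)=\Big(1+\frac n2\Big)^3,\qquad \Phi=\frac{\prod_{\text{disks }D}w(f(D))}{\prod_{\text{regions }Q}w(f(Q))} .\]
At the start each disk is one region, so $\Phi=1$. After the last chord no mark is free, so again $\Phi=1$.

A merge does not increase $\Phi$. Indeed, suppose that the two disks have $s,s'$ free marks, and that the two fused regions have $\ell\le s$ and $\ell'\le s'$. Then $\Phi$ is multiplied by
\[ \frac{w(\ell)w(\ell')}{w(\ell+\ell')}\Big/\frac{w(s)w(s')}{w(s+s')} .\]
This is at most $1$, because $\frac{(1+x)(1+y)}{1+x+y}=1+\frac{xy}{1+x+y}$ is nondecreasing in $x,y\ge0$.

Now draw a chord $a_xb_y$ in a region with list \eqref{eq:list}. The two new regions have $i=x+y-2$ and $j=(u-x)+(v-y)$ free marks. Put $p=i+2$ and $q=j+2$, so that $p+q=u+v+2$. The numerator of $\Phi$ decreases, so $\Phi$ is multiplied by at most
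\[ \frac{w(u+v)}{w(i)\,w(j)}=8\Big(\frac1p+\frac1q\Big)^3 .\]
A given pair $(i,j)$ comes from at most $\min(i,j)+1=\min(p,q)-1$ pairs $(x,y)$. By Lemma \ref{lem:sum}, these factors add up to at most $24$ over all choices of $(x,y)$.

\emph{Counting.} Fix $c$. Let $\mathcal H_r$ be the set of sequences that occur as the first $r$ chords of a good matching with this $c$. For $H\in\mathcal H_r$, let $\Phi(H)$ be the potential just after the $r$-th chord is drawn, with $\Phi(H)=1$ if $r=0$. The strategy, $c$ and $H$ determine all the merges before the next chord, and also the list \eqref{eq:list} from which that chord is chosen. Hence
\[ \sum_{H\in\mathcal H_{r+1}}\Phi(H)\le24\sum_{H\in\mathcal H_r}\Phi(H)\qquad(0\le r<k).\]
Since $\Phi=1$ on $\mathcal H_k$, we conclude that $|\mathcal H_k|\le24^k$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{theorem}\label{thm:main}
Let $a_d(N)$ be the number of $2$-LC triangulated $d$-manifolds with $N$ facets. For all $d\ge3$ and $N\ge1$,
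\[ a_d(N)\le(204\,d^7)^N\qquad\text{and}\qquad a_3(N)\le1600\cdot10800^N .\]
The same bounds hold for all $2$-LC simplicial complexes with planar links. For fixed $d$ and $N$ large, $a_d(N)>(e(d-1))^N$.
\end{theorem}

\begin{proof}
Trees of simplices are $2$-LC balls, so the lower bound follows from Lemma \ref{lem:trees}.

Let $P=T/\Gamma$ be a $2$-LC simplicial complex with planar links and with $k\le N-1$ essential gluings. For each essential $g_i$, mark the midpoint of the side $R_i$ of $D_{\sigma_i}$ and the midpoint of the side $R_i'$ of $D_{\sigma_i'}$. Let $\mu_P$ be the matching that pairs these two marks, for each $i$. Each boundary ridge accounts for at most one mark. So, given $T$ and $k$, there are at most $\binom B{2k}\binom d2^{2k}$ possible sets of marks.

We describe a strategy that depends only on $T$ and on the set of marks. It starts with the polygons $D_\sigma$ as disks and with $E=\emptyset$, and repeatedly selects a gluing as follows.
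\begin{compactenum}[(a)]
\item If some revealed pair of marks has not been used yet, select the gluing between its two ridges. On the hinge, the bijection is read off from $T/E$. On the two other vertices, it is the one prescribed by Lemma \ref{lem:planar}(ii).
\item Otherwise, select a gluing outside $E$ that is forced by $E$ and whose ridges account for no mark.
\item If neither is possible, stop.
\end{compactenum}
The selected gluing is added to $E$. Then its $\binom d2$ side gluings are examined in turn. Each is performed as a merge if its sides lie on distinct disks, and is skipped otherwise. Ties are broken by a fixed rule. If an instruction makes no sense, which may happen for a matching not of the form $\mu_P$, the strategy stops.

Run this strategy against $\mu_P$. We claim that before each selection:
\begin{compactitem}
\item $E\subseteq\Gamma$;
\item each disk is assembled by a tree of side gluings of $E$, and no marked side has been used;
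\item $D_\sigma$ and $D_{\sigma'}$ lie in the same disk if and only if $\sigma$ and $\sigma'$ coincide in $T/E$.
\end{compactitem}
This holds at the start. In case (a), the third property shows that the hinge faces coincide in $T/E$, and the second lets us apply Lemma \ref{lem:planar}(ii). So the selected gluing is the essential gluing that produced the two marks. Its two marked sides already lie on one disk, so that side gluing is skipped. In case (b), the selected gluing is in $\Gamma$ by Lemma \ref{lem:basic}(ii), and it has no marked side. In both cases the merges restore the third property. This proves the claim.

When the strategy stops, $E=\Gamma$. For otherwise, let $g_i$ be the first gluing not in $E$, and apply Lemma \ref{lem:basic}(iii). If $g_i$ is essential, its marks lie on one disk, so (a) applies. If not, it is forced and has no marks, so (b) applies.

Essential gluings enter $E$ only through (a), so all pairs get revealed. By Lemma \ref{lem:planar}(i), they never alternate. Thus $\mu_P$ is good, and together with $T$ it determines $P$. By Lemma \ref{lem:game}, the number of complexes $P$ is at most
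\begin{equation}\label{eq:master}
\tau_d(N)\sum_{k=0}^{N-1}\binom B{2k}\binom d2^{2k}162^k .
\end{equation}
The case $N=1$ is trivial. For $N\ge2$ we have $B\le dN$, whence $\sum_{j\le2N}\binom Bj\le(ed/2)^{2N}$. So \eqref{eq:master} is at most
\[ \Big(ed\cdot\frac{e^2d^2}4\cdot\frac{d^4}4\cdot162\Big)^N=\Big(\frac{81e^3}8\,d^7\Big)^N<(204\,d^7)^N .\]
Since $162<13^2$, the binomial theorem also bounds \eqref{eq:master} by
\begin{equation}\label{eq:binomial}
\gamma_d^N\Big(1+13\binom d2\Big)^{B}.
\end{equation}
For $d=3$ this equals $(27/4)^N\,40^{2N+2}=1600\cdot10800^N$.
\end{proof}

\begin{remark}
The proof does not rely on the count in \cite{BP}. In the arXiv version of that paper, the Catalan bound $4^m$ is applied round by round, with $m$ the number of ridges of a link that are glued in the given round. One must also account for which ridges are glued now and which wait for a later round, and a link may be revisited many times. Lemma \ref{lem:game} takes care of this. For $d=3$ the round-by-round computation displays a smaller constant than ours; our comparison in that dimension is with the theorem stated in \cite{BP}.
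\end{remark}

Benedetti and Pavelka extend their bound $2^{\frac{d^3}2N}$ to \emph{quasimanifolds}, whose gluings are restricted so as to keep the links of $(d-3)$-faces planar. Such complexes need not be simplicial. Our method gives the following.

\begin{theorem}\label{thm:cell}
The number of $2$-LC $d$-pseudomanifolds with planar links and $N$ facets is at most \eqref{eq:binomial}, and hence at most $(7d^2)^{dN+2}$.
\end{theorem}

\begin{proof}
Repeat the previous proof, marking all the gluings and omitting rule (b), which was the only step that needed a simplicial complex. The sum in \eqref{eq:master} now runs over all $k\le B/2$, and is still bounded by \eqref{eq:binomial}.
\end{proof}

\begin{example}\label{ex:pillow}
Take two $d$-simplices with vertices coloured $0,\dots,d$, and a set $S$ with $0\in S\subseteq\{0,\dots,d-1\}$. Glue them, preserving colours, along the ridges opposite to the colours in $S$. The result is the join of a sphere and a simplex, hence a ball. Chain $N/2$ such balls along the ridges opposite to colour $d$. The gluings opposite to $0$ and $d$ form a tree of simplices, and all the others are LC. The sets $S$ can be recovered from the complex once its first facet and the colours of that facet are given. So there are at least $2^{(d-1)N/2}/(N(d+1)!)$ LC cell complexes with $N$ facets that are homeomorphic to the $d$-ball. Thus Theorem \ref{thm:main} fails for cell complexes, and the exponent in Theorem \ref{thm:cell} is optimal up to a factor $O(\log d)$.
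\end{example}

\section{Two bounds for $t\ge3$}
In this section all complexes are simplicial, $N\ge4$, and implied constants do not depend on $N$. In a closed PL $d$-manifold, the link of every $(d-t-1)$-face is a PL $t$-sphere. Let $s_t(N)$ be the number of PL $t$-spheres with $N$ facets, and $m_{t,d}(N)$ the number of closed $t$-LC PL $d$-manifolds with $N$ facets.

\begin{theorem}\label{thm:transfer}
Fix $3\le t<d$.
\begin{compactenum}[\rm (i)]
\item If $A\ge1$, $\alpha\ge0$ and $s_t(n)\le(An^\alpha)^n$ for all $n$, then
\[ m_{t,d}(N)\le2^{O(N)}\,(\log N)^{2N}\,N^{\alpha\binom{d+1}{t+1}N}.\]
\item $m_{t,d}(N)\le N^{o(N)}$ if and only if $s_t(N)\le N^{o(N)}$.
\end{compactenum}
\end{theorem}

\begin{proof}
(i): Let $M=T/\Gamma$, and let $\Lambda$ be the disjoint union of the links of all $(d-t-1)$-faces of $M$. Its facets correspond to the $L$ corners. Summing over the compositions of $L$, there are at most $(2AL^\alpha)^L$ isomorphism types for $\Lambda$. We record $T$ and the type of $\Lambda$, and identify $\Lambda$ with a fixed representative of its type.

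The \emph{address} of a corner $(F,\sigma)$ is the ordered facet of $\Lambda$ corresponding to $F\setminus\sigma$. There are $(t+1)!\,L$ possible addresses. Each $(t-1)$-face of $\Lambda$ lies in exactly two facets, so the address of one corner of a known joint determines the address of the other. Hence one address determines those of a whole cluster.

Run the reconstruction scheme. Call a cluster \emph{large} if it has at least $h=\lceil\log_2N\rceil$ corners, and \emph{small} otherwise. We record two kinds of data.

Whenever two small clusters merge into a large one, we record the address of its first corner. The clusters formed in this way are pairwise disjoint, so this happens at most $L/h$ times. The number of possible records is at most $((t+1)!\,L)^{L/h}=2^{O(N)}$. All addresses in large clusters are then known. Two corners of a large cluster have addresses sharing exactly $t$ vertices if and only if their facets are adjacent in $M$. In that case the addresses and $T/E$ show which vertices correspond. So every gluing with both hinge corners in one large cluster is known.

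Whenever a merge produces a small cluster, we list the essential gluings whose hinge corners it has united. There are fewer than $L$ lists, with fewer than $N$ entries in total, so their lengths can be chosen in at most $2^{L+N}$ ways. An entry is given by two corners of the cluster, two ridges and a bijection, which leaves $O(h^2)$ options. So there are at most $2^{O(N)}h^{2N}$ possible records of this kind.

By \eqref{eq:success}, these data determine $M$.

(ii): If $s_t(N)\le N^{o(N)}$, then (i) applies for every $\alpha>0$. The converse is the suspension argument of \cite{BP}. By \cite[Section 2]{BP}, every $t$-sphere is $t$-LC, and suspension preserves this property. Suspending $d-t$ times turns a PL $t$-sphere with $N$ facets into a $t$-LC PL $d$-sphere with $2^{d-t}N$ facets. The original sphere is the link of one of its $O(N)$ faces. Hence $s_t(N)\le O(N)\,m_{t,d}(2^{d-t}N)$.
\end{proof}

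The last bound holds for every $t$. Its proof combines the argument behind Han's entropy inequality \cite{Han} with a random ordering argument from target set selection \cite{ABW}.

\begin{theorem}\label{thm:all}
For fixed $d$, there are at most $2^{O(N)}N^{12N/(d+1)}$ closed connected triangulated $d$-manifolds with $N$ facets.
\end{theorem}

\begin{proof}
The dual graph $G$ of such a manifold is simple, connected and $(d+1)$-regular. For a $(d-2)$-face $\sigma$, let $n(\sigma)$ be the number of facets containing it. Let $(v_0,\dots,v_d)$ be a uniformly random ordered facet. By symmetry, the entropies $H(v_i\mid v_0,\dots,v_{i-1})$ are nonincreasing in $i$. They add up to $\log((d+1)!\,N)$. So, for $\sigma=\{v_0,\dots,v_{d-2}\}$,
\begin{equation}\label{eq:han}
\mathbb E\log(2n(\sigma))=H(v_{d-1},v_d\mid v_0,\dots,v_{d-2})\le\frac2{d+1}\log\big((d+1)!\,N\big).
\end{equation}

Order the facets at random. The \emph{parents} of a facet $F$ are its two earliest neighbours $F',F''$ in $G$. Then $F\subset F'\cup F''$, and $\sigma_F=F\cap F'\cap F''$ is a uniformly random $(d-2)$-face of $F$. Let $S$ be the set of facets that do not come after both parents. Its expected size is $2N/(d+2)$. By \eqref{eq:han}, we can fix an order for which
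\begin{equation}\label{eq:order}
N^{2|S|}\prod_Fn(\sigma_F)^{3/2}\le Z:=\big((d+1)!\,N\big)^{7N/(d+1)} .
\end{equation}

Choose a maximal set $X$ of facets at pairwise distance at least $3$ in $G$. Then $|X|\le N/(d+2)$, and every facet is within distance $2$ of $X$. Hence $X$ can be connected by $|X|-1$ paths of length at most $5$. Joining each element of $S$ to $X$, we obtain a connected set $Y\supseteq S$ with $|Y|\le5N/(d+2)+2|S|$.

Fix $|S|$ and $|Y|$, at a cost of $O(N^2)$ choices. List $Y$ in breadth-first order. Each facet after the first differs from an earlier one in a single vertex, which has one of at most $N+d$ labels. Including the shape of the search tree, there are at most $2^{O(N)}N^{|Y|}$ such lists, up to relabelling.

Now scan the list, extending it as we go. On reaching a facet $F'$, append every $F\notin Y$ whose parents are $F'$ and a facet $F''$ that precedes $F'$ in the list. Since $Y\supseteq S$, induction along the fixed order shows that every facet gets listed. To describe $F$, we give $\sigma_F\subset F'$, then the rank $r_F\le n(\sigma_F)$ of $F''$ among the listed facets containing $\sigma_F$, and then $F$ as a subset of $F'\cup F''$. Apart from the ranks, these data and the number of facets appended at each step can be chosen in $2^{O(N)}$ ways.

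By \eqref{eq:order}, each sequence of ranks satisfies $1\le ZN^{-2|S|}\prod r_F^{-3/2}$. Summing this inequality, there are at most $ZN^{-2|S|}\zeta(3/2)^N$ such sequences. The total count is at most $2^{O(N)}N^{5N/(d+2)}Z$, as claimed.
\end{proof}

\begin{remark}
Three problems remain open. First, Theorem \ref{thm:main} places the growth constant of $2$-LC $d$-manifolds between $e(d-1)$ and $204\,d^7$, and we do not know the right power of $d$. Second, the lower bound comes from balls. The upper bound covers closed manifolds, but we do not claim that it is optimal for them alone. Third, the conjecture of \cite{BP} on $3$-LC manifolds is undecided for $d\ge4$. By Theorem \ref{thm:transfer}, any construction of $N^{cN}$ closed $3$-LC PL $d$-manifolds, with $c>0$, would also prove that $3$-spheres are more than exponentially many.
\end{remark}

\end{document}
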